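\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}

\newcommand{\BF}[1]{{\bf\boldmath{#1}\unboldmath}}
\newcommand{\NIn}{N_{\mathrm{in}}}
\newcommand{\functions}{\mathrm{F}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\ima}{\mathrm{ima}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Ima}{\mathrm{Ima}}
\newcommand{\Per}{\mathrm{Per}}

\begin{document}
\title{Maximum Rank and Periodic Rank of Boolean Networks\\ with a Prescribed Interaction Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rank of a finite dynamical system counts its images, and the periodic rank counts its periodic points. Gadouleau proved that for $q \ge 3$ letters and interaction graph $D$, the maximum rank of the $p$-th iterate is $q^{\alpha_p}$, where $\alpha_p$ is the maximum number of independent walks of length $p$ in $D$. In this paper, we study the remaining case $q=2$. We prove that the maximum rank is always at least $3^{\alpha_1/2}$, and we classify the digraphs for which equality holds. We then show that the maximum rank of the $p$-th iterate is at least $2^{\alpha_p/(4p+1)}$, but that no exponential lower bound holds uniformly in $p$. In fact, the logarithm of the maximum periodic rank can be as small as $\sqrt{\alpha_n}$ up to logarithmic factors, where $n$ is the number of vertices. This is optimal among digraphs whose cycle lengths are constant on each strong component. We finally prove that it is NP-hard to decide whether a digraph is the interaction graph of a bijective Boolean network.
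\end{abstract}

\section{Introduction}

A \BF{Finite Dynamical System} (FDS) is a map $f = (f_1,\dots,f_n) : [q]^n \to [q]^n$, where $[q] = \{0,\dots,q-1\}$. It describes $n$ entities, each of which updates its state from the states of the others. When $q=2$, it is called a \BF{Boolean network}. Its \BF{interaction graph} has an arc from $u$ to $v$ whenever $f_v$ depends essentially on $x_u$. Much work has gone into finding what this digraph reveals about the dynamics (see \cite{Gad20} for a survey).

Two basic parameters of the dynamics are the \BF{rank} and the \BF{periodic rank}, i.e.\ the numbers of images and of periodic points. Gadouleau \cite{Gad18} determined their maximum values for every interaction graph $D$ and every $q \ge 3$. They are $q^{\alpha_1(D)}$ and $q^{\alpha_n(D)}$, where both exponents can be computed in polynomial time. For $q=2$, he obtained the same values provided that arcs of $D$ may be left unused. He also showed that they can be out of reach when every arc must be used, and he left that case open.

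The closest results we know in that case are the following. Gadouleau, Richard and Fanchon \cite{GRF16} determined the maximum number of fixed points when every vertex has a loop. Aracena, Richard and Salinas \cite{ARS17} proved that a digraph with $\nu$ disjoint cycles is the interaction graph of a monotone Boolean network with at least $\nu+1$ fixed points, and they gave exponential bounds under further conditions on the cycles. Aracena et al.\ \cite{ABG26} showed that a non-bijective Boolean network with in-degrees at most two has rank at most $\frac34 2^n$. Recently, Bridoux, Gadouleau, Kutner and Richard \cite{BGKR26} proved that it is NEXPTIME-complete to decide whether a digraph admits a Boolean network with a unique fixed point. They extended this to properties of the periodic points whose periods lie in a fixed finite set; bijectivity is not a property of that form.

In this paper, we determine how much of Gadouleau's theorem survives over two letters. For the rank, we obtain the optimal statement: the base $2$ must be replaced by $\sqrt 3$, and this is enough for every digraph. For each fixed iterate, the maximum rank is still exponential in the number of independent walks, but the best base tends to $1$ as the number of iterations grows. The periodic rank can be subexponential in $\alpha_n(D)$. Lastly, unless $\mathrm{P} = \mathrm{NP}$, none of these maxima is computable in polynomial time, in contrast with all larger alphabets. Our bounds for higher iterates, and for the periodic rank of arbitrary digraphs, do not match; the gaps are recorded in Problems \ref{pb:iterates} and \ref{pb:periodic}.

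The paper is organised as follows. Section \ref{sec:rank} states the main theorems and proves the one on the rank. Section \ref{sec:iterates} deals with iterates and periodic points. Section \ref{sec:reversible} is devoted to reversible dynamics.

\section{Maximum (periodic) rank in the Boolean case} \label{sec:rank}

\subsection{Background and notation}

We follow the notation of \cite{Gad18}. Throughout, $D=(V,E)$ is a digraph on $n$ vertices, possibly with loops. The in-neighbourhood of $v$ is $\NIn(v)$, its in-degree is $d_v$, and $v$ is a source if $d_v=0$. Paths and cycles are directed, and $|P|$ is the number of vertices of $P$. Two walks $(w_0,\dots,w_p)$ and $(w'_0,\dots,w'_p)$ are \BF{independent} if $w_t \ne w'_t$ for all $t$. We write $\alpha_p(D)$ for the largest size of a family of pairwise independent walks of length $p$.

\begin{theorem}[Poljak \cite{Pol89}] \label{th:poljak}
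The number $\alpha_p(D)$ is the maximum of $\sum_i |C_i| + \sum_j (|P_j|-p)$ over all families of pairwise vertex-disjoint cycles $C_i$ and paths $P_j$. In particular, $\alpha_n(D)$ is the maximum number of vertices covered by disjoint cycles.
\end{theorem}

Let $\functions[D,q]$ be the set of FDSs over $[q]$ whose interaction graph is equal to $D$. We denote the sets of images and of periodic points of $f$ by $\Ima(f)$ and $\Per(f)$, and we let
$$
	\ima_p[D,q] := \max_{f \in \functions[D,q]} \log_q |\Ima(f^p)|, \qquad
	\per[D,q] := \max_{f \in \functions[D,q]} \log_q |\Per(f)|.
$$

\begin{theorem}[Gadouleau \cite{Gad18}] \label{th:gadouleau}
For all $D$, $p \ge 1$ and $q \ge 2$, we have $\ima_p[D,q] \le \alpha_p(D)$ and $\per[D,q] \le \alpha_n(D)$. Both are equalities if $q \ge 3$.
\end{theorem}

Bits are added in $\GF(2)$. We shall use three elementary facts. The local functions of a permutation are balanced. A balanced Boolean function which depends on exactly two variables $x,y$ is $x+y$ or $x+y+1$. A Boolean function which takes the value $1$ an odd number of times depends on all its variables.

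\subsection{The main theorems}

Say $D$ is \BF{paired} if its non-source vertices can be split into pairs such that the two vertices of a pair have the same in-neighbourhood, of size two, and distinct pairs have disjoint in-neighbourhoods.

\begin{theorem}[Maximum rank] \label{th:rank}
For all $D$,
$$
	\ima_1[D,2] \ge \frac{\log_2 3}{2}\, \alpha_1(D),
$$
with equality if and only if $D$ is paired.
\end{theorem}

\begin{theorem}[Iterates] \label{th:iterates}
For all $D$ and $p \ge 1$,
$$
	\ima_p[D,2] \ge \frac{\alpha_p(D)}{4p+1}.
$$
For every $p \ge 9$, there is a digraph $D$ with in-degrees at most two such that $\alpha_p(D)>0$ and
$$
	\ima_p[D,2] \le \frac{\sqrt2 \log_2 p}{\sqrt p}\, \alpha_p(D).
$$
\end{theorem}

Say $D$ is \BF{isochronous} if any two cycles in the same strong component have the same length.

\begin{theorem}[Maximum periodic rank] \label{th:periodic}
Write $\alpha = \alpha_n(D)$. For all $D$, we have $\per[D,2] \ge \log_2(\alpha+1)$. If $D$ is isochronous, then
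$$
	\per[D,2] \ge \sqrt{\alpha/3}.
$$
There are isochronous digraphs with in-degrees at most two and $\alpha$ arbitrarily large such that
$$
	\per[D,2] = O\big(\sqrt{\alpha}\, \log^{3/2} \alpha\big).
$$
\end{theorem}

\begin{theorem}[Reversible dynamics] \label{th:hard}
It is NP-hard to decide whether $\functions[D,2]$ contains a permutation, even if $D$ has a loop on every vertex.
\end{theorem}

If every vertex has a loop, then $\alpha_p(D)=n$ for all $p$. Moreover, $f$ is a permutation if and only if $f^p$ is, if and only if all states are periodic. We obtain the following.

\begin{corollary}
For every fixed $p \ge 1$, it is NP-hard to decide whether $\ima_p[D,2] = \alpha_p(D)$. It is also NP-hard to decide whether $\per[D,2] = \alpha_n(D)$.
\end{corollary}

\subsection{Maximum rank}

We now prove Theorem \ref{th:rank}. Let $\alpha = \alpha_1(D)$, and fix $\alpha$ independent arcs $(\pi(v),v)$, $v \in R$. Define an auxiliary digraph on $R$, with an arc from $v$ to $v' \ne v$ whenever $\NIn(v) = \{\pi(v),\pi(v')\}$. It has no loops and its out-degrees are at most one, so its cycles are disjoint and have at least two vertices each. Let $c$ be the number of these cycles.

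As in \cite{Gad18,GRF16}, we make a vertex depend on all its in-neighbours by altering a copy function on an exceptional input. Here we choose that input at random.

\begin{lemma} \label{lem:rank}
There is $f \in \functions[D,2]$ such that
$$
	|\Ima(f)| \ge 2^\alpha \left(\frac34\right)^c \prod_{v \in R,\ d_v \ge 3} \left(1-2^{-d_v}\right).
$$
\end{lemma}

\begin{proof}
Let $Q$ consist of one vertex from each auxiliary cycle, together with all $v \in R$ such that $d_v \ge 3$. Let
$$
	g_v(x) = x_{\pi(v)} \quad (v \in Q), \qquad g_v(x) = \sum_{u \in \NIn(v)} x_u \quad (v \notin Q).
$$
Let $X$ be the set of the $2^\alpha$ states which vanish outside $\pi(R)$. Deleting the arcs which leave $Q$ makes the auxiliary digraph acyclic. Hence, for $x \in X$, the bits $x_{\pi(v)}$ can be recovered from $g(x)$ one at a time, starting from the sinks. Thus $g$ is injective on $X$.

For each $v \in Q$, choose $a_v \in \{0,1\}^{\NIn(v)}$ uniformly and independently, and obtain $f_v$ from $g_v$ by flipping its value when $x_{\NIn(v)} = a_v$. Since $d_v \ge 2$, the function $f_v$ takes the value $1$ on an odd number of elements of $\{0,1\}^{\NIn(v)}$. Let $f_v = g_v$ for $v \notin Q$; then $f \in \functions[D,2]$.

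Each $x$ satisfies $f(x)=g(x)$ with probability $\theta = \prod_{v \in Q}(1-2^{-d_v})$. For some choice of the $a_v$, at least $\theta |X|$ states of $X$ do so, and these have distinct images.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rank}]
Let $k$ be the number of $v \in R$ with $d_v \ge 3$, so that $2c+k \le \alpha$. Since $7/4 > \sqrt3$, Lemma \ref{lem:rank} yields a network of rank at least
$$
	3^c \, (7/4)^k \, 2^{\alpha-2c-k} \ge 3^{\alpha/2},
$$
and the inequality is strict unless $2c=\alpha$.

Suppose $D$ is paired. The two local functions of a pair cannot take all four values jointly, for they would then be balanced, hence equal or complementary. There are $\alpha/2$ pairs, so the rank is at most $3^{\alpha/2}$.

Conversely, suppose the maximum rank is $3^{\alpha/2}$. Then $2c=\alpha$ for every choice of the $\alpha$ independent arcs, so $R$ splits into pairs $\{v,v'\}$ with $\NIn(v)=\NIn(v')=\{\pi(v),\pi(v')\}$. It remains to show that all vertices outside $R$ are sources.

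Suppose $v'' \notin R$ has an in-neighbour. By maximality, it is $\pi(v)$ for some $v \in R$. Replacing the arc $(\pi(v),v)$ by $(\pi(v),v'')$ shows that $\NIn(v'')=\NIn(v')=\NIn(v)$. Give these three vertices the functions $x+y$, $xy$ and $x(y+1)$, which jointly take four values. Give each other pair the functions $x+y$ and $xy$, which jointly take three. The rank is then at least $4 \cdot 3^{\alpha/2-1}$, a contradiction.
\end{proof}

Lemma \ref{lem:rank} also shows that Theorem \ref{th:gadouleau} almost holds for the Boolean rank when the in-degrees are large.

\begin{corollary}
If every non-source vertex has in-degree at least $\delta \ge 3$, then some $f \in \functions[D,2]$ has rank at least $(1-n2^{-\delta})\, 2^{\alpha_1(D)}$.
\end{corollary}

\section{Iterates and periodic rank} \label{sec:iterates}

\subsection{Lower bounds}

Both lower bounds use networks of the same form. Fix a family of disjoint cycles and paths. If $v$ has a predecessor in the family, denote it by $\pi(v)$. Otherwise, let $\pi(v)$ be any in-neighbour of $v$, or a new symbol $*$ if $v$ is a source. We set $\pi(*)=*$ and $x_*=0$.

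If $d_v \ge 2$, fix another in-neighbour $\sigma(v) \ne \pi(v)$, and let $m_v(x)$ be the conjunction of all $x_u$ with $u \in \NIn(v) \setminus \{\pi(v)\}$. Note that $m_v(x) \le x_{\sigma(v)}$. For any set $M$ of vertices of in-degree at least two, the network
\begin{equation} \label{eq:f}
	f_v(x) = \begin{cases}
	x_{\pi(v)} & \text{if } d_v \le 1,\\
	x_{\pi(v)} \lor m_v(x) & \text{if } v \in M,\\
	x_{\pi(v)} \land \neg m_v(x) & \text{otherwise}
	\end{cases}
\end{equation}
belongs to $\functions[D,2]$, and $f_v(x) \le x_{\pi(v)}$ for all $v \notin M$.

\begin{lemma} \label{lem:lower_iterates}
For all $D$ and $p$, we have $\ima_p[D,2] \ge \alpha_p(D)/(4p+1)$.
\end{lemma}

\begin{proof}
Take an optimal family in Theorem \ref{th:poljak} with as many cycles as possible, and discard its paths with at most $p$ vertices. Let $S$ consist of the vertices of the cycles and of the first $|P|-p$ vertices of each path $P$, so that $|S|=\alpha_p(D)$. For $s \in S$, let $s=s_0,s_1,\dots,s_p$ be the walk which follows the cycle or path of $s$.

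\begin{claim} \label{claim:periodic}
If $s \in S$ and $\pi^r(s)=s$ for some $r \ge 1$, then $s$ is on a cycle of the family.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:periodic}]
Otherwise, the orbit of $s$ under $\pi$ is the vertex set of a cycle $C$ of $D$. It avoids the cycles of the family and meets each path in an initial segment. Add $C$ to the family, remove its vertices from the paths, and discard the paths which become too short. This gains $|C|$ and loses at most $|C|$, so we obtain an optimal family with more cycles.
\end{proof}

Define a simple graph on $S$ by joining each $s$ to all other elements of $S$ of the form
$$
	\pi^r(s) \quad (1 \le r \le p) \qquad \text{or} \qquad \pi^t(\sigma(s_{t+1})) \quad (0 \le t < p,\ d_{s_{t+1}} \ge 2).
$$
It has at most $2p|S|$ edges. By Tur\'an's theorem, it has an independent set $I$ of size at least $|S|/(4p+1)$. Let $M$ be the set of vertices $v$ with $d_v \ge 2$ such that $v=s_{\tau+1}$ and $\pi^\tau(\sigma(v))=s$ for some $s \in I$ and $0 \le \tau<p$. Define $f$ by \eqref{eq:f}.

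\begin{claim} \label{claim:invariant}
If $x$ vanishes outside $I$, then for all $0 \le t \le p$,
$$
	f^t(x)_v \le x_{\pi^t(v)} \quad (v \in V), \qquad f^t(x)_{s_t} = x_s \quad (s \in I).
$$
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:invariant}]
This is clear for $t=0$; suppose it holds for some $t<p$. The inequality at time $t+1$ is immediate if $v \notin M$. Let $v \in M$, with $s$ and $\tau$ as above, and let $j=\pi^t(\sigma(v))$. It is enough to show that $x_j \le x_{\pi^{t+1}(v)}$.

If $t \ge \tau$, then $j=\pi^{t-\tau}(s)=\pi^{t+1}(v)$. If $t<\tau$, we may assume that $j \in I$. Since $\pi^{\tau-t}(j)=s$ and $I$ is independent, we have $j=s$. By Claim \ref{claim:periodic}, $s$ is on a cycle of the family, whose length divides $\tau-t$. Thus $\pi^{t+1}(v)=s_{\tau-t}=s=j$.

For the equality, let $s \in I$ and $v=s_{t+1}$. By the inequality just proved, we only need $f^{t+1}(x)_v \ge x_s$. This is clear if $d_v=1$ or $v \in M$. Otherwise, $j=\pi^t(\sigma(v))$ differs from $s$, so $j \notin I$ by independence. Hence $f^t(x)_{\sigma(v)}=0$, and $v$ copies $f^t(x)_{s_t}=x_s$.
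\end{proof}

Therefore, $f^p$ is injective on the $2^{|I|}$ states which vanish outside $I$.
\end{proof}

\begin{lemma} \label{lem:lower_periodic}
Let $\alpha=\alpha_n(D)$. Then $\per[D,2] \ge \log_2(\alpha+1)$, and $\per[D,2] \ge \sqrt{\alpha/3}$ if $D$ is isochronous.
\end{lemma}

\begin{proof}
We may assume that $\alpha>0$. Take a family of disjoint cycles covering a set $S$ of $\alpha$ vertices. Then $D \setminus S$ is acyclic, and $\pi$ permutes $S \cup \{*\}$. Let $N \ge n$ be a multiple of all the cycle lengths, and denote $\bar u=\pi^N(u) \in S \cup \{*\}$. We have $\overline{\pi(u)}=\pi(\bar u)$, and $\bar u=u$ for $u \in S$.

Split the vertices $v \in S$ with $d_v \ge 2$ into the set $M$ of those with $\overline{\sigma(v)}=\pi(v)$ and the set $M'$ of the others. Define $f$ by \eqref{eq:f}. Say $Y \subseteq S$ is \BF{safe} if there are no $v \in M'$ and $t \ge 0$ such that $\pi^{t+1}(v)$ and $\pi^t(\overline{\sigma(v)})$ both belong to $Y$.

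Let $x$ be the indicator vector of a safe set. We show by induction on $t$ that
$$
	f^t(x)_u \le x_{\pi^t(\bar u)} \quad \text{for all } u \in V, \text{ with equality if } u \in S.
$$
This is clear for $t=0$, and the inductive step is immediate for $u \notin M \cup M'$. For $v \in M \cup M'$, we have $m_v(f^t(x)) \le x_{\pi^t(\overline{\sigma(v)})}$ and $f^t(x)_{\pi(v)}=x_{\pi^{t+1}(v)}$. These two right-hand sides are equal if $v \in M$, and they are not both $1$ if $v \in M'$. In either case, $v$ copies $\pi(v)$.

For $k$ large, $f^{kN}(x)$ is thus a periodic point which agrees with $x$ on $S$. Hence $|\Per(f)|$ is at least the number of safe sets. The empty set and all singletons are safe, which proves the first bound.

Now let $D$ be isochronous. Suppose that $v$ and $z=\overline{\sigma(v)}$ are on the same cycle $C$ of the family. There is a walk of length $N+1$ from $z$ to $v$ through $\sigma(v)$; close it along $C$. A closed walk decomposes into cycles of one strong component, so its length is a multiple of $|C|$. Hence $z=\pi^{N+1}(v)=\pi(v)$, and $v \in M$.

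Draw an arc from a cycle $C$ of the family to a cycle $C'$ of the family if $\overline{\sigma(v)} \in C'$ for some $v \in C \cap M'$. We have just shown that there are no loops. The out-degrees are at most the maximum length $\ell$ of a cycle in the family. The underlying graph is then $2\ell$-degenerate, hence $(2\ell+1)$-colourable. Every subset of the union of an independent set of cycles is safe. Using a longest cycle, or else a colour class covering the most vertices, we obtain
\[
	\per[D,2] \ge \max\left\{\ell, \frac{\alpha}{2\ell+1}\right\} \ge \sqrt{\alpha/3}. \qedhere
\]
\end{proof}

\subsection{Upper bounds}

We build digraphs in which a cycle can only retain information if the vertices upstream of it behave in a very restricted way. The dependence of a cycle on its upstream context is also central to \cite{BGKR26}.

A \BF{filter} with input $a$ and controls $b,c$ consists of three new vertices $u_1$, $u_2$ and $o$, with in-neighbourhoods $\{a,b\}$, $\{a,c\}$ and $\{u_1,u_2\}$ respectively. We call $o$ its output.

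\begin{lemma} \label{lem:filter}
Suppose $D$ contains a filter, and let $f \in \functions[D,2]$. Then there is a value of $(x_b,x_c)$ for which $f^2(x)_o$ does not depend on $x_a$.
\end{lemma}

\begin{proof}
We have $f^2(x)_o=\phi(\psi_1(x_a,x_b),\psi_2(x_a,x_c))$, where $\phi$, $\psi_1$ and $\psi_2$ each depend on both their variables. If $\psi_i$ is affine, the two values of its control turn it into $x_a$ and $x_a+1$. Otherwise, one value turns it into a constant and the other into $x_a$ or $x_a+1$.

If neither $\psi_i$ is affine, make both constant. Otherwise, we can turn $(\psi_1,\psi_2)$ into $(x_a+\epsilon_1,x_a+\epsilon_2)$, with $\epsilon_1+\epsilon_2$ of our choice. Now $\phi(0,0)=\phi(1,1)$ or $\phi(0,1)=\phi(1,0)$, because the four functions which satisfy neither equation depend on one variable only. Choosing $\epsilon_1+\epsilon_2$ accordingly makes the output constant.
\end{proof}

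We also need the following case of the Sauer--Shelah lemma.

\begin{lemma}[\cite{Sau72}] \label{lem:sauer}
If the projection of $Y \subseteq \{0,1\}^m$ onto every pair of coordinates misses a value, then $|Y| \le m+1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:iterates}]
The lower bound is Lemma \ref{lem:lower_iterates}. For the upper bound, let $w=\lceil \sqrt{p/2}\, \rceil \ge 3$ and $L=(w-1)(w-2)$. Then $2L \le p$ and $w^2 \le p$.

We grow $w$ wires, numbered $1,\dots,w$, from a set $V_0$ of $w$ vertices. There is one step for each pair $1 \le b<c<w$, and the steps are sorted by increasing $c$. At step $(b,c)$, each wire $a>c$ is extended by a filter, whose controls are the ends of wires $b$ and $c$ before that step. Each wire $a \le c$ is extended by a path with two arcs. Finally, identify the end of each wire with its start.

The resulting digraph $D$ has layers $V_0,\dots,V_{L-1}$, and all arcs go from one layer to the next, cyclically. It contains $w$ disjoint cycles of length $L$, so $\alpha_p(D) \ge wL$.

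Let $f \in \functions[D,2]$, let $\Phi$ be the map induced by $f^L$ on $\{0,1\}^{V_0}$, and let $y=\Phi(x)$. From step $(b,c)$ onwards, wires $b$ and $c$ only copy or negate their values. The controls at that step therefore hold $y_b$ and $y_c$, up to fixed negations. Thus $y_a=h(x_a)$, where the map $h$ is determined by $a$ and the prefix $(y_1,\dots,y_{a-1})$.

By Lemma \ref{lem:filter}, for each pair $b<c<a$ there is a value of $(y_b,y_c)$ which makes $h$ constant. By Lemma \ref{lem:sauer}, at most $a$ prefixes of length $a-1$ have two extensions among the prefixes of images of $\Phi$. Therefore,
$$
	|\Ima(\Phi)| \le 1+\sum_{a=1}^w a \le w^2.
$$
For $0 \le i<L$, the restriction of $f^p(x)$ to $V_i$ is determined by the restriction of $f^{p-i}(x)$ to $V_0$. The latter is an image of $\Phi$, since $p-i \ge L$. Hence $|\Ima(f^p)| \le w^{2L}$, and
\[
	\frac{\ima_p[D,2]}{\alpha_p(D)} \le \frac{2\log_2 w}{w} \le \frac{\sqrt2 \log_2 p}{\sqrt p}. \qedhere
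\]
\end{proof}

For the periodic rank, we do better by using cycles of coprime lengths. A bit travelling around one cycle is then exposed to the earlier cycles in every possible relative position.

\begin{proof}[Proof of Theorem \ref{th:periodic}]
The lower bounds are Lemma \ref{lem:lower_periodic}. For the upper bound, let $w$ be large, $L=w(2\ln w+6)$ and $g_j=\lceil w/j \rceil$. By the prime number theorem, there are distinct odd primes $\ell_1,\dots,\ell_w$ between $L$ and $2L$.

The digraph $D$ has $w$ strands. Strand $a$ starts with a path $(a,0),(a,1),\dots,(a,w)$. It continues with a chain of filters, the output of each being the input of the next. There is one filter for each $b<a$ and each $1 \le \delta \le g_{a-b}$, and its controls are $(b,0)$ and $(b,\delta)$. The strand then returns to $(a,0)$ by a path, chosen so that its cycles have length $\ell_a$. This is possible because there are at most $w(\ln w+2)$ filters in the strand.

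The strands are the strong components of $D$, and every cycle in strand $a$ passes through $(a,0)$. Thus $D$ is isochronous, and $\alpha=\sum_a \ell_a=\Theta(w^2 \log w)$.

Let $f \in \functions[D,2]$. Its periodic points are in bijection with its trajectories $(x(t))_{t \in \mathbb{Z}}$. Such a trajectory is determined by the sequences $z_a(t)=x(t)_{(a,0)}$, since the vertices $(a,0)$ meet all cycles. Following strand $a$ once around, we obtain
$$
	z_a(t+\ell_a)=h_{a,t}(z_a(t)),
$$
where $h_{a,t} : \{0,1\} \to \{0,1\}$ is a composition of negations and of one map for each filter. The map for the filter $(b,\delta)$ is determined by $(z_b(t+\tau),z_b(t+\tau-\delta))$, where $\tau$ is the distance from $(a,0)$ to its input. By Lemma \ref{lem:filter}, it is constant when that pair takes a certain value $\beta_{a,b,\delta}$, which depends on $f$ but not on the trajectory.

Say $a$ is \BF{free} in the trajectory if $h_{a,t}$ is a bijection for all $t$. In that case, $z_a$ is determined by $z_1,\dots,z_{a-1}$ and the word $z_a(0) \cdots z_a(\ell_a-1)$.

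\begin{claim} \label{claim:free}
If $a$ is not free, then $z_a$ is determined by $z_1,\dots,z_{a-1}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:free}]
We first show by induction that $T_a=2^{a-1}\ell_1 \cdots \ell_{a-1}$ is a common period of $z_1,\dots,z_{a-1}$. If it is, then $h_{a,t}$ only depends on $t$ modulo $T_a$. For each $t$, the sequence $(z_a(t+k\ell_aT_a))_{k \in \mathbb{Z}}$ is then a trajectory of a single map $\{0,1\} \to \{0,1\}$, so $2$ is a period of that sequence. Hence $T_{a+1}=2\ell_aT_a$ is a period of $z_a$.

Now suppose $h_{a,t_0}$ is constant. Then so is $h_{a,t}$ for all $t \equiv t_0 \pmod{T_a}$. Since $\ell_a$ is coprime to $T_a$, every residue class modulo $\ell_a$ contains arbitrarily negative such $t$. The recurrence then determines all of $z_a$.
\end{proof}

We now count the trajectories with a given set $\{a_1<\dots<a_r\}$ of free strands. By Claim \ref{claim:free}, they are determined by the $r$ words of the free strands. The last word has at most $2^{2L}$ possible values.

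For $i<r$, let $b=a_i$, $a=a_{i+1}$ and $j=a-b$. Since $a$ is free, we have $(z_b(t),z_b(t-\delta)) \ne \beta_{a,b,\delta}$ for all $t$ and all $1 \le \delta \le g_j$. By Lemma \ref{lem:sauer}, any $g_j+1$ consecutive terms of $z_b$ belong to a fixed set of size at most $g_j+2 \le w+2$. The word of strand $b$ is covered by at most $2Lj/w+1$ such blocks of terms.

The gaps $j$ add up to less than $w$, so at most $2L+w$ blocks are needed in total. There are $2^w$ choices for the set of free strands, and hence
\[
	\log_2|\Per(f)| \le w+2L+(2L+w)\log_2(w+2)=O(w\log^2 w)=O\big(\sqrt\alpha\,\log^{3/2}\alpha\big). \qedhere
\]
\end{proof}

Two gaps remain.

\begin{problem} \label{pb:iterates}
Theorem \ref{th:iterates} places $\inf_D \ima_p[D,2]/\alpha_p(D)$ between $\Omega(1/p)$ and $O(\log p/\sqrt p)$. What is its order?
\end{problem}

\begin{problem} \label{pb:periodic}
Is there $\gamma>0$ such that $\per[D,2]=\Omega(\alpha_n(D)^\gamma)$ for all digraphs? By Theorem \ref{th:periodic}, we would have $\gamma \le 1/2$.
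\end{problem}

\section{Reversible dynamics} \label{sec:reversible}

We prove Theorem \ref{th:hard} in two stages. We first characterise reversibility, in terms of linear algebra, for a family of digraphs. We then encode 3-SAT in that characterisation.

\subsection{Patterns}

A \BF{pattern} $P$ is a list of $r$ subsets $N_1,\dots,N_r$ (the rows, not necessarily distinct) of a set $J$ of $r$ columns, together with a bijection $\iota$ from columns to row indices such that $j \in N_{\iota(j)}$ for all $j$.

The digraph $D(P)$ has a vertex $(i,j)$ for each $j \in N_i$. If $i=\iota(j)$, the in-neighbourhood of $(i,j)$ is $\{(i,k) : k \in N_i\}$. Otherwise it is $\{(i,j),(\iota(j),j)\}$, and we call $(i,j)$ a link. Every vertex has a loop.

We identify a set $\mu \subseteq J$ with the linear form $\mu(y)=\sum_{j \in \mu} y_j$ on $\GF(2)^J$. Given an ordering $N_1,\dots,N_r$ of the rows and a basis of forms $\lambda_1,\dots,\lambda_r$ with $\lambda_i \subseteq N_i$, let
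$$
	W_i=\langle \lambda_1,\dots,\lambda_{i-1} \rangle, \qquad U_i=\{\mu \in W_i : \mu \subseteq N_i\}.
$$
Row $i$ is \BF{linear} if $\lambda_i=N_i$. The ordering and the basis form a \BF{solution} of $P$ if, for every non-linear row $i$, we have $\dim U_i \ge 2$ and each column of $N_i \setminus \lambda_i$ belongs to a member of $U_i$.

\begin{lemma} \label{lem:pattern}
The set $\functions[D(P),2]$ contains a permutation if and only if $P$ has a solution.
\end{lemma}

\begin{proof}
In a permutation, every link computes the sum of its two in-neighbours, up to a constant, so we only consider such networks. The other local functions can be viewed as functions $g_1,\dots,g_r$ on $\GF(2)^J$, where $g_i$ depends exactly on the columns of $N_i$. Two states give the same values to all links if and only if their difference at $(i,j)$ only depends on $j$. The network is therefore a permutation if and only if
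\begin{equation} \label{eq:shift}
	y \mapsto (g_1(y+t_1),\dots,g_r(y+t_r)) \quad \text{is a bijection for all } t_1,\dots,t_r \in \GF(2)^J.
\end{equation}

Write the Fourier expansion $(-1)^{g_i(y)}=\sum_{\mu \in S_i} \hat g_i(\mu)(-1)^{\mu(y)}$, where all the coefficients are nonzero. Then $g_i$ depends exactly on $N_i$ if and only if the union of the members of $S_i$ is $N_i$.

The map in \eqref{eq:shift} is a bijection if and only if, for every nonempty set $T$ of rows, $\prod_{i \in T}(-1)^{g_i(y+t_i)}$ has mean zero over $y$. That mean is
$$
	\sum \prod_{i \in T} \hat g_i(\mu_i)(-1)^{\mu_i(t_i)},
$$
where the sum is over all choices of $\mu_i \in S_i$ with $\sum_{i \in T}\mu_i=0$. As functions of $(t_i)_{i \in T}$, its terms are nonzero multiples of distinct characters. It thus vanishes identically only when it is empty. Consequently, \eqref{eq:shift} holds if and only if every choice of $\mu_1 \in S_1,\dots,\mu_r \in S_r$ is linearly independent.

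Suppose $P$ has a solution. Let $g_i=\lambda_i$ if row $i$ is linear. Otherwise, let $g_i$ be $\lambda_i$ plus the product of the forms in a basis of $U_i$. Since $\dim U_i \ge 2$, we then have $S_i=\lambda_i+U_i$. In both cases, the members of $S_i$ have union $N_i$, and $S_i \subseteq \lambda_i+W_i$. Every choice is thus independent.

Conversely, suppose every choice is independent, and fix $\lambda_i \in S_i$ for all $i$; these form a basis. Draw an arc from $i$ to $k$ if $\lambda_k$ occurs in the expansion of $\mu+\lambda_i$ for some $\mu \in S_i$.

Suppose this digraph has a cycle. Take a shortest one $K$ (possibly a loop), and for $i \in K$ let $\mu_i \in S_i$ witness the arc of $K$ leaving $i$. Since $K$ has no chord, the only $\lambda_k$ with $k \in K$ occurring in $\mu_i+\lambda_i$ is that of the successor of $i$. Hence $\sum_{i \in K}\mu_i$ is in the span of $\{\lambda_k : k \notin K\}$, which contradicts independence.

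We can therefore order the rows so that $S_i \subseteq \lambda_i+U_i$ for all $i$. If $|S_i|=1$, then row $i$ is linear. We cannot have $|S_i|=2$, since a combination of two characters with nonzero coefficients does not have constant absolute value. If $|S_i| \ge 3$, then $\dim U_i \ge 2$, and $\lambda_i$ and the members of $U_i$ cover $N_i$. We have obtained a solution.
\end{proof}

For instance, three copies of the row $\{1,2,3\}$ form a pattern with no solution: the first two rows would both have to be linear. This yields a digraph on nine vertices with no Boolean permutation, although the sums computed by its vertices of in-degree two are linearly independent. The obstruction in \cite{Gad18}, a dependence among such sums, is thus not the only one.

\subsection{The reduction}

Consider a formula with at least one clause, each clause consisting of three distinct literals. Its \BF{items} are the literals $l$ (two for each variable), the clauses $C$, and the occurrences $(C,l)$ with $l \in C$. Its \BF{rules} are the following sets of items.
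\begin{enumerate}
	\item The choice rules are $\{l,\bar l\}$ for each variable, and $\{(C,l) : l \in C\}$ for each clause.
	\item The conjunction rules are $\{(C,l),l,C\}$ for each occurrence and, for each variable, a final rule consisting of $l$, $\bar l$ and all the clauses.
\end{enumerate}
There are as many rules as items, and each item is in at least two rules. A \BF{derivation} is an ordering of the items and a bijection $\kappa$ from items to rules, such that $B \in \kappa(B)$ for every item $B$, and $B$ is the last item of $\kappa(B)$ whenever $\kappa(B)$ is a conjunction rule.

\begin{lemma} \label{lem:derivation}
The formula is satisfiable if and only if it has a derivation.
\end{lemma}

\begin{proof}
Given a satisfying assignment, select a true literal $l_C$ in each clause $C$. List the true literals and the occurrences $(C,l_C)$ first, with their choice rules. Then list each clause $C$ with the rule $\{(C,l_C),l_C,C\}$, the false literals with their final rules, and the remaining occurrences with their conjunction rules. This is a derivation.

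Conversely, consider a derivation. Let $C^*$ be its last clause, and say a literal is early if it precedes $C^*$. A clause other than $C^*$ cannot be mapped to a final rule, and neither can an early literal.

Suppose an early literal $l$ is mapped to $\{(C,l),l,C\}$. Then $C$ precedes $l$, so $C \ne C^*$, and $C$ is mapped to $\{(C,l'),l',C\}$ for some $l' \ne l$. Both $(C,l)$ and $(C,l')$ must then be mapped to the choice rule of $C$, which is impossible.

Thus every early literal is mapped to its choice rule, and so no two early literals are complementary. It follows that $C^*$ is not mapped to a final rule either. Every clause $C$ is then mapped to some $\{(C,l),l,C\}$, where $l$ is early. Making the early literals true satisfies the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hard}]
We turn the formula into a pattern.
\begin{enumerate}
	\item Each item $B$ has a block $Z_B$ of columns, consisting of a column $y_{B,\rho}$ for each rule $\rho \ni B$ and a spare column $z_B$. We include $|Z_B|-1 \ge 2$ copies of the row $Z_B$.
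	\item For each rule $\rho$, let $Y_\rho=\{y_{B,\rho} : B \in \rho\}$. A conjunction rule $\rho$ has one row, namely $Y_\rho$.
	\item A choice rule $\rho$ has two new columns $e_\rho$ and $e'_\rho$, and two rows, both equal to $Y_\rho \cup \{e_\rho,e'_\rho\}$. We also include the extra row $\{e_\rho\}$.
\end{enumerate}
There are as many rows as columns. To define $\iota$, take any bijection $\kappa$ with $B \in \kappa(B)$ for all $B$. The first paragraph of the proof of Lemma \ref{lem:derivation} provides one, from an arbitrary assignment and arbitrary literals $l_C \in C$. Send $y_{B,\kappa(B)}$ to a row of $\kappa(B)$, and the rest of $Z_B$ to the copies of $Z_B$. Send $e_\rho$ to its extra row, and $e'_\rho$ to the remaining row of $\rho$.

The construction takes polynomial time. By Lemmas \ref{lem:pattern} and \ref{lem:derivation}, it remains to show that the pattern has a solution if and only if the formula has a derivation.

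Suppose there is a derivation, with bijection $\kappa$. Start with the extra rows, one row of each choice rule and one copy of each block, all linear. Then process the items $B$ in order, maintaining that the span contains every single column of the blocks already processed. Let $\rho=\kappa(B)$.

If $\rho$ is a conjunction rule, add its row as a linear row. If it is a choice rule, add its second row with the form $\{y_{B,\rho}\}$; this is allowed because the span contains $\{e_\rho\}$ and the whole row. In both cases, $\{y_{B,\rho}\}$ is now in the span, and so is $Z_B$. We may then add the remaining copies of $Z_B$, taking as forms the single columns of $Z_B \setminus \{y_{B,\rho},z_B\}$.

At the end, all $r$ rows have been used and their forms span the whole space. They are therefore a basis, and we have a solution.

Conversely, suppose there is a solution. At most one copy of $Z_B$ is linear. Let $t(B)$ be the position of the first non-linear copy, and order the items by $t$. For any form $\omega$ and any rule $\rho$, let $\omega_\rho$ be the sum of those terms in the expansion of $\omega$ in the basis which come from the rows of $\rho$.

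\begin{claim} \label{claim:spare}
Let $B \in \rho$ and $i \le t(B)$. If $\omega \in W_i$ and $z_B \notin \omega$, then $y_{B,\rho} \in \omega$ if and only if $y_{B,\rho} \in \omega_\rho$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:spare}]
Only a linear copy of $Z_B$ can come before position $i$. It does not occur in the expansion of $\omega$, since no other earlier row contains $z_B$. The only other rows which contain $y_{B,\rho}$ are those of $\rho$.
\end{proof}

Fix an item $B$. Since $\dim U_{t(B)} \ge 2$, there is a nonzero $\omega \in W_{t(B)}$ with $\omega \subseteq Z_B \setminus \{z_B\}$. Choose a column $y_{B,\rho} \in \omega$, and set $\kappa(B)=\rho$. By Claim \ref{claim:spare}, applied to $B$ and to all later items of $\rho$, the item $B$ is the last one whose column belongs to $\omega_\rho$.

Suppose $\rho$ is a choice rule. The column $e'_\rho$ is only in the two rows of $\rho$, so it belongs to at least one of their two forms. Exactly one nonzero combination of these forms then avoids $e'_\rho$. Since $e'_\rho \notin \omega$, this combination is $\omega_\rho$. Hence $\rho$ determines $B$.

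Suppose $\rho$ is a conjunction rule, whose row has position $i$. Then $\omega_\rho=\lambda_i$ and $i<t(B)$. If some $B' \in \rho$ came after $B$, we would have $y_{B',\rho} \notin \lambda_i$. Some $\omega' \in U_i$ would then contain $y_{B',\rho}$. But $\omega'$ contains no spare column and $\omega'_\rho=0$, which contradicts Claim \ref{claim:spare}. Hence $B$ is the last item of $\rho$.

In both cases, $\rho$ determines $B$. Thus $\kappa$ is injective, hence bijective, and we have a derivation.
\end{proof}

The vertices of in-degree two are essential to Lemma \ref{lem:pattern}, which suggests one last question.

\begin{problem}
Suppose $D$ can be covered by disjoint cycles and has minimum in-degree at least three. Must $\functions[D,2]$ contain a permutation?
\end{problem}

\begin{thebibliography}{9}

\bibitem{ABG26}
J. Aracena, F. Bridoux, M. Gadouleau, P. Guillon, K. Perrot, A. Richard and G. Theyssier, \emph{On the dynamics of bounded-degree automata networks}, Natural Computing \textbf{25} (2026), article 6; arXiv:2511.11174.

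\bibitem{ARS17}
J. Aracena, A. Richard and L. Salinas, \emph{Number of fixed points and disjoint cycles in monotone Boolean networks}, SIAM J. Discrete Math. \textbf{31} (2017), 1702--1725.

\bibitem{BGKR26}
F. Bridoux, M. Gadouleau, D. C. Kutner and A. Richard, \emph{Period Piece: NEXPTIME-complete problems on digraphs via Boolean network dynamics}, arXiv:2610.16561, 2026.

\bibitem{Gad18}
M. Gadouleau, \emph{Maximum rank and periodic rank of finite dynamical systems}, arXiv:1512.01448. Published as \emph{On the rank and periodic rank of finite dynamical systems}, Electron. J. Combin. \textbf{25} (2018), \#P3.48.

\bibitem{Gad20}
M. Gadouleau, \emph{On the influence of the interaction graph on a finite dynamical system}, Natural Computing \textbf{19} (2020); arXiv:1805.12247.

\bibitem{GRF16}
M. Gadouleau, A. Richard and E. Fanchon, \emph{Reduction and fixed points of Boolean networks and linear network coding solvability}, IEEE Trans. Inform. Theory \textbf{62} (2016).

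\bibitem{Pol89}
S. Poljak, \emph{Maximum rank of powers of a matrix of a given pattern}, Proc. Amer. Math. Soc. \textbf{106} (1989), 1137--1144.

\bibitem{Sau72}
N. Sauer, \emph{On the density of families of sets}, J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\end{thebibliography}

\end{document}
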